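\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Green}{\mathsf G}
\newcommand{\CP}{\mathbb{CP}}

\title{Rigidity of products of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A product of positive Einstein manifolds can have infinitesimal Einstein deformations although no factor has any. We compute the third order obstruction to integrating these deformations and express it through spectral data on the factors. We deduce that $M\times S^2$ is rigid for every infinitesimally rigid irreducible symmetric space $M$ of compact type, and that so is every product of two strictly stable irreducible symmetric spaces of compact type. We also obtain a rigidity criterion for products with no symmetry assumption, and the rigidity of all products of three round spheres.
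\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An Einstein metric on a closed manifold is \emph{rigid} if it is isolated among Einstein metrics, up to scaling and diffeomorphisms. In \cite{Koi80,Koi82}, Koiso set out to decide which compact symmetric spaces are rigid. Metrics without infinitesimal deformations are rigid, and he found that infinitesimal deformations have two sources. The first is a short list of irreducible spaces. The second is the formation of products: if twice the Einstein constant is a Laplace eigenvalue on one factor, an eigenfunction can be used to warp the other factors. This happens for every Hermitian symmetric space of compact type.

Koiso proved that on $\CP^{2n}\times S^2$ all these deformations are obstructed at second order. This was the first rigid Einstein metric known to have infinitesimal deformations. The second order obstruction has since been applied to many of the irreducible spaces \cite{BHMW,NS,HSS}. For a product of two factors, it asks that the square of the eigenfunction be orthogonal to the eigenspace. This condition is empty on quadrics of dimension at least five, on $SO(2n)/U(n)$ for $n\geq4$, on $Sp(n)/U(n)$ and on the two exceptional Hermitian spaces.

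Third order obstructions have been computed in the related problem for shrinking Ricci solitons. Sun and Zhu \cite{SZ} treated $S^2\times S^2$ and certain other products with $S^2$. Li and Zhang \cite{LZ} treated complex projective spaces, extending work of Kr\"oncke \cite{Kro}, and some products involving them. We do not claim the case of $\CP^n\times S^2$ below as new. To our knowledge, the rigidity of $M\times S^2$ was open for the other Hermitian spaces just listed.

We normalize all Einstein metrics by $\Ric=g$. Symmetric spaces are simply connected and of compact type. Our first result extends Koiso's example to every irreducible symmetric space which is itself infinitesimally rigid.

\begin{thm}\label{thm_S2}
Let $M$ be an irreducible symmetric space without infinitesimal Einstein deformations. Then $M\times S^2$ is rigid.
\end{thm}

We call an Einstein manifold \emph{strictly stable} if its Lichnerowicz Laplacian is greater than $2$ on trace-free divergence-free tensors. For such spaces the second factor need not be a sphere.

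\begin{thm}\label{thm_sym}
The product of two strictly stable irreducible symmetric spaces is rigid.
\end{thm}

If one factor has small dimension, symmetry can be dispensed with.

\begin{thm}\label{thm_general}
Let $M_1$ and $M_2$ be closed strictly stable Einstein manifolds. Assume that on each factor, either $2$ is not a Laplace eigenvalue or it is the first positive one. If one factor has dimension at most $8$, or if both have dimension at most $14$, then $M_1\times M_2$ is rigid.
\end{thm}

Let us describe the obstruction in the simplest situation. Take a factor of dimension $m$ with an eigenfunction $u$, and a second factor of dimension $k$. Up to a positive multiple, the obstruction is
\begin{equation}\label{eq_intro}
\left(3+\frac{(m-2)^2}{k(m+k-2)}\right)\Phi(u)+(m-2)\Psi(u),
\end{equation}
where $\Phi$ and $\Psi$ depend on the first factor only. The term $\Psi$ involves the Green operator on symmetric tensors, so it cannot be computed in general. Under strict stability, we bound \eqref{eq_intro} below by the integral of an explicit function of one variable against a positive measure, which records the spectral decomposition of $u^2$. Theorem~\ref{thm_general} follows from the sign of that function. For Theorem~\ref{thm_sym}, we need in addition either the support of the measure or the fourth moment of $u$.

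The spaces $Sp(n)/U(n)$ are unstable, and there the obstruction takes both signs. We compute it exactly and show that it has no non-zero critical point. The same kind of argument applies to $S^2\times S^2\times S^2$.

\begin{thm}\label{thm_three}
Every Einstein product of three round spheres of dimensions at least two is rigid.
\end{thm}

We do not settle Koiso's problem for all reducible spaces. Our results do not cover factors with infinitesimal deformations of their own, such as complex Grassmannians of rank at least two. Nor do they cover $Sp(n)/U(n)$ with an arbitrary second factor, or general products of three or more factors.

Section~\ref{sec_background} recalls what we need on Einstein deformations. In Section~\ref{sec_entropy} we write down Perelman's entropy for twisted products, and in Section~\ref{sec_obstruction} we derive the obstruction from it. Section~\ref{sec_restate} converts the obstruction into integrals in one variable, which are estimated in Section~\ref{sec_sufficient}. Section~\ref{sec_full} gives the resulting criterion and proves Theorem~\ref{thm_general}. The last three sections prove Theorems~\ref{thm_sym}, \ref{thm_S2} and~\ref{thm_three}, in this order.

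\section{Background on Einstein deformations}\label{sec_background}

\subsection{Main notions}

Our reference is \cite[Chapter 12]{Bes}. Let $(M,g)$ be closed and connected, with $\Ric=g$. Integrals over $M$, and the $L^2$ product $\langle\cdot,\cdot\rangle$, are taken with respect to the Riemannian \emph{probability} measure. We write $\Delta\geq0$ for the Hodge Laplacian on functions and $1$-forms, $\Delta_L=\nabla^*\nabla-2\mathring R+2$ for the Lichnerowicz Laplacian on symmetric $2$-tensors, and $\nabla^s$ for the symmetrized covariant derivative. These Laplacians commute with $d$, $\nabla^s$, $\dv$, $\tr$ and $f\mapsto fg$. Set
\[E(M)=\{u\in C^\infty(M)\mid \Delta u=2u\}.\]

By Bochner's formula, eigenvalues on $1$-forms are greater than $1$, and hence so are positive eigenvalues on functions. Eigenvalues on coclosed $1$-forms are at least $2$, with equality exactly for Killing forms. Every symmetric tensor is the sum of a trace-free divergence-free (TT) tensor, a tensor $fg$ and a tensor $\nabla^s\omega$. The space $\varepsilon(g)$ of \emph{infinitesimal Einstein deformations} consists of the TT tensors in $\ker(\Delta_L-2)$.

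We use the following theorem of Koiso \cite{Koi83}; see \cite[12.49 and 12.52]{Bes}. Up to diffeomorphisms, the Einstein metrics near $g$ with the same volume as $g$ form a real analytic subset of a finite-dimensional analytic manifold of metrics, whose tangent space at $g$ is $\varepsilon(g)$. Their Einstein constant is locally constant.

\subsection{Symmetric spaces}\label{sec_facts}

We need the following facts on irreducible symmetric spaces, from \cite{Koi80,Koi82}, completed by \cite{GG} for $Sp(2)/U(2)$; see also \cite{CH}.
\begin{itemize}
\item The operators $\Delta$ and $\Delta_L$ act as the Casimir operator of the isometry group. In particular $\Delta_L\geq0$, with kernel $\mathbb Rg$.
\item We have $E(M)\neq0$ exactly when $M$ is Hermitian or is the group $G_2$, and then $2$ is the first positive eigenvalue. A Hermitian space is an adjoint orbit in a compact simple Lie algebra $\mathfrak g$, and $E(M)$ consists of the restrictions of linear functions on $\mathfrak g$.
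\item Among these spaces, the complex Grassmannians of rank at least two have $\varepsilon(g)\neq0$. The spaces $Sp(n)/U(n)$, $n\geq2$, have $\varepsilon(g)=0$ but are not strictly stable. The others are strictly stable. They are $\CP^n$, the quadrics $Q^n$ and the spaces $SO(2n)/U(n)$ for $n\geq5$, the Hermitian spaces of $E_6$ and $E_7$, and $G_2$.
\end{itemize}

\subsection{Deformations of products}\label{sec_products}

Let $(M,g)=\prod_i(M_i,g_i)$, with $m_i=\dim M_i$ and $E_i=E(M_i)$. From now on we assume that one of the following holds:
\begin{enumerate}
\item[(A)] there are two factors, both strictly stable;
\item[(B)] $M=M_1\times S^2$, where $M_1$ is irreducible symmetric and $\varepsilon(g_1)=0$;
\item[(C)] there are three factors, all round spheres (which are strictly stable).
\end{enumerate}
Let $\K$ be the space of families $a=(u_{il})$ with $u_{il}\in E_i$, such that
\begin{equation}\label{eq_constraint}
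\sum_l m_lu_{il}=2u_{ii}\quad\text{for all }i,\qquad u_{ii}=0\quad\text{if }m_i=2.
\end{equation}
For $a\in\K$, set $\psi_l=\sum_iu_{il}$ and $\eta=\sum_iu_{ii}$. The next lemma is Koiso's description of the deformations of a product.

\begin{lem}\label{lem_kernel}
The kernel of $\Delta_L-2$ on $M$ is spanned by the tensors $ug_l$ and $\nabla^2u$ with $u\in E_i$. The map $a\mapsto-\sum_l\psi_lg_l-\nabla^2\eta$ is an isomorphism from $\K$ to $\varepsilon(g)$.
\end{lem}

\begin{proof}
We separate variables. An eigenvalue in a mixed block is at least the sum of two eigenvalues on $1$-forms, so it exceeds $2$. An eigenvalue in the $i$th diagonal block is $\Lambda+\lambda$, with $\Lambda$ an eigenvalue of $\Delta_L$ on $M_i$ and $\lambda$ an eigenvalue on functions of the other factors. If $\Lambda$ and $\lambda$ are both non-zero, their sum exceeds $2$. Indeed, both exceed $1$ in cases (A) and (C). In case (B) both are positive, and the one coming from $S^2$ is at least $2$.

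On $M_i$ we have $\ker\Delta_L=\mathbb Rg_i$. Since $\varepsilon(g_i)=0$, the kernel of $\Delta_L-2$ on $M_i$ is spanned by the $ug_i$ and $\nabla^2u$, $u\in E_i$. This proves the first claim.

For $v\in E_i$ we have $\dv\nabla^2v=-dv$. Thus $-\sum u_{il}g_l+\sum\nabla^2v_i$ is TT if and only if $v_i=-u_{ii}$ and $\sum_lm_lu_{il}=2u_{ii}$. On $S^2$ we have $\nabla^2u=-ug$, so $u_{ii}$ drops out when $m_i=2$. Injectivity follows from \eqref{eq_constraint}.
\end{proof}

Round spheres of dimension at least three have $E=0$. So in all three cases, \eqref{eq_constraint} allows us to write
\[u_{il}=t_{il}u_i,\qquad \int u_i^2=1,\qquad s_i:=t_{ii},\]
with real numbers $t_{il}$. We call $i$ \emph{active} if some $t_{il}$ is non-zero, and we omit all terms involving $u_i$ otherwise. We say that $a$ is \emph{admissible} if $u_i^2\perp E_i$ for every active $i$.

\section{The entropy of a twisted product}\label{sec_entropy}

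\subsection{The functional}

We work with a version of Perelman's entropy \cite{Per}. Let $x=(\gamma,\eta)$ consist of a symmetric tensor and a function. Set $\tilde g=g(e^\gamma\cdot,\cdot)$, $f=\eta+\frac12\tr\gamma$ and
\[\W(x)=\int\left(\Scal_{\tilde g}+|df|^2_{\tilde g}+2f+2-\dim M\right)e^{-\eta}-2 .\]
Since $e^{-\eta}dV_g=e^{-f}dV_{\tilde g}$, this is invariant under diffeomorphisms acting on $(\tilde g,f)$. By \cite[\S1 and \S3]{Per}, its first variation is
\begin{equation}\label{eq_first}
\delta\W=-\int\Big((S,\delta\tilde g)_{\tilde g}+\big(\Scal_{\tilde g}-2\Delta_{\tilde g}f-|df|_{\tilde g}^2+2f-\dim M\big)\delta\eta\Big)e^{-\eta},
\end{equation}
where $S=\Ric_{\tilde g}+\tilde\nabla^2f-\tilde g$. In particular, if $\Ric_{\tilde g}=\tilde g$ and $f=0$, then $x$ is a critical point. If moreover $\tilde g$ has the same volume as $g$, then $\W(x)=0$.

Write $\W=\W_2+\W_3+\W_4+\cdots$ for the Taylor expansion at $0$, and denote $L^2$ gradients by a prime. Set $\omega=\dv\gamma+d\eta$. The linearizations of the Ricci and scalar curvatures are $\frac12\Delta_L\gamma+\nabla^s\dv\gamma-\frac12\nabla^2\tr\gamma$ and $\Delta\tr\gamma+\dv\dv\gamma-\tr\gamma$. Hence (compare \cite{CHI})
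\begin{align}
Lx:=\W_2'(x)&=\left(-\tfrac12(\Delta_L-2)\gamma-\nabla^s\omega,\ (\Delta-2)\eta-\dv\omega\right),\label{eq_L}\\
\W_2(x)&=-\tfrac14\langle\gamma,(\Delta_L-2)\gamma\rangle+\tfrac12\langle\eta,(\Delta-2)\eta\rangle+\tfrac12\|\omega\|^2.\label{eq_W2}
\end{align}
We identify $a\in\K$ with the pair $(-\sum_l\psi_lg_l,\eta)$. For this pair $f=0$, $\omega=0$ and $La=0$. The kernel of $L$ also contains the \emph{gauge directions} $(2\nabla^sX,-\dv X)$. Adding such a direction changes $\omega$ by $-(\Delta-2)X$.

\subsection{Twisted products}

Let $\nabla_l$ denote the gradient along $M_l$.

\begin{lem}\label{lem_twisted}
Let $\psi_l$ and $\eta$ be arbitrary functions on $M$, and $\tilde g=\sum_le^{-\psi_l}g_l$. For $X$ tangent to $M_i$ and $Y$ tangent to $M_j$,
\begin{align}
S(X,Y)={}&\Big(1-e^{-\psi_i}+\tfrac12e^{\eta-\psi_i}\dv\sum_le^{\psi_l-\eta}\nabla_l\psi_i\Big)g(X,Y)+\nabla^2\big(\eta-\tfrac12\psi_i-\tfrac12\psi_j\big)(X,Y)\notag\\
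&+\tfrac12(X\psi_j)(Y\eta)+\tfrac12(X\eta)(Y\psi_i)-\tfrac12(X\psi_j)(Y\psi_i)-\tfrac14\sum_lm_l(X\psi_l)(Y\psi_l).\label{eq_S}
\end{align}
Furthermore,
\begin{equation}\label{eq_Wtw}
\W=\int e^{-\eta}\Big(\sum_lm_l(e^{\psi_l}-1-\psi_l)+2\eta+2\Big)-2+\sum_i\int e^{\psi_i-\eta}Q_i,
\end{equation}
where $Q_i=|\nabla_i\eta|^2-\nabla_i\eta\cdot\nabla_i\psi_i+\frac12|\nabla_i\psi_i|^2-\frac14\sum_lm_l|\nabla_i\psi_l|^2$.
\end{lem}

\begin{proof}
Let $\Gamma=\tilde\nabla-\nabla$. Since $\tr\Gamma_X=X(f-\eta)$, the formula comparing two Ricci tensors gives
\[(\Ric_{\tilde g}+\tilde\nabla^2f)(X,Y)=(g+\nabla^2\eta+\dv\Gamma-d\eta\circ\Gamma)(X,Y)-\tr(\Gamma_X\Gamma_Y).\]
Set $Z_i=\sum_le^{\psi_l-\psi_i}\nabla_l\psi_i$. By Koszul's formula,
\[2\Gamma_XY=-(X\psi_j)Y-(Y\psi_i)X+g(X,Y)Z_i,\]
and therefore
\[4\tr(\Gamma_X\Gamma_Y)=\sum_lm_l(X\psi_l)(Y\psi_l)+2(X\psi_j)(Y\psi_i)-2g(X,Y)\,Z_i\psi_i.\]
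This gives \eqref{eq_S}. For \eqref{eq_Wtw}, use
\[\int(\Scal_{\tilde g}+|df|^2_{\tilde g})e^{-\eta}=\int\tr_{\tilde g}(S+\tilde g)\,e^{-\eta}.\]
The divergence term of \eqref{eq_S} integrates to zero, and the Hessian term is integrated by parts.
\end{proof}

\section{The third order obstruction}\label{sec_obstruction}

\subsection{Statement}

Let $\Green$ denote the inverse of $\Delta-2$ or of $\Delta_L-2$ on the orthogonal complement of its kernel. Consider one factor, and $u\in E$ with $\int u^2=1$. Set $T=du\otimes du$ and $q=\tr T$. Then
\begin{equation}\label{eq_q}
q=2u^2-\tfrac12\Delta(u^2),\qquad \dv T=-\tfrac14d\Delta(u^2).
\end{equation}
Assume that $u^2\perp E$. By \eqref{eq_q}, $T$ is then orthogonal to $vg$ and $\nabla^2v$ for all $v\in E$. We may thus define
\begin{gather*}
\kappa=\int u^4,\qquad R=\langle u^2,\Green u^2\rangle,\qquad B=\langle T,\Green T\rangle,\\
\Phi(u)=\frac R4+\frac\kappa{24},\qquad \Psi(u)=\frac B{16}-\frac R{32}-\frac{7\kappa}{192}.
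\end{gather*}
For $a\in\K$ and $i\neq j$, set
\begin{align*}
p_i&=\sum_lm_lt_{il}^2-2s_i^2,& w_{ij}&=\sum_lm_lt_{il}t_{jl}-2s_it_{ji}-2s_jt_{ij},\\
\alpha_{il}&=\tfrac12t_{il}^2-s_it_{il},& b_{ijl}&=t_{il}t_{jl}-t_{ij}t_{jl}-t_{ji}t_{il},\\
N_i&=4\sum_lm_l\alpha_{il}^2+2p_is_i^2-2s_i^4,& \zeta_{ij}&=t_{ij}t_{ji}.
\end{align*}
For admissible $a$, define
\begin{equation}\label{eq_F}
F(a)=\sum_i\left(N_i\Phi(u_i)+p_i^2\Psi(u_i)\right)+\sum_{i<j}\Big(w_{ij}\zeta_{ij}+\zeta_{ij}^2+\tfrac12\sum_lm_lb_{ijl}^2\Big).
\end{equation}

\begin{thm}\label{thm_obstruction}
If $g$ is not rigid, there is an admissible $a\neq0$ with $F(a)=0$. If furthermore every element of $\K$ is admissible, then $F$ is a quartic polynomial on $\K$ and $dF(a)=0$.
\end{thm}

\subsection{The cubic and quartic terms}

For $a\in\K$, write $\W_3'(a)=(J,\rho)$.

\begin{lem}\label{lem_source}
We have $J=\sum_iJ_i+\sum_{i<j}J_{ij}$ and $\rho=\sum_i\rho_i+\sum_{i<j}\rho_{ij}$, where
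\begin{align*}
J_i&=\tfrac14p_i\,du_i\otimes du_i-u_i^2\sum_l\alpha_{il}g_l,&\rho_i&=s_i^2u_i^2-\tfrac18p_i\Delta(u_i^2),\\
J_{ij}&=\tfrac14(w_{ij}+2\zeta_{ij})(du_i\otimes du_j+du_j\otimes du_i)-u_iu_j\sum_lb_{ijl}g_l,&\rho_{ij}&=-w_{ij}u_iu_j.
\end{align*}
\end{lem}

\begin{proof}
The function $\psi_i-\eta$ is constant along $M_i$. Thus $Q_i=-\frac14p_iq_i$ with $q_i=|\nabla u_i|^2$. The Hessian term of \eqref{eq_S} vanishes, and the first bracket equals
\[e^{-\psi_i}\Big(e^{\psi_i}-1-\sum_le^{\psi_l}u_{li}\Big)=\tfrac12\psi_i^2-\sum_l\psi_lu_{li}+O(|a|^3).\]
So $S$ has no linear term, and by \eqref{eq_first} its quadratic term is $-J$. Expanding gives $J$. Varying $\eta$ in the cubic part of \eqref{eq_Wtw} gives
\[\rho=-\tfrac12\sum_lm_l\psi_l^2+2\eta^2+\sum_i\left(\tfrac14p_iq_i+2s_iu_i(\psi_i-\eta)\right).\]
We expand this and use \eqref{eq_q}.
\end{proof}

The terms $J_{ij}$ and $\rho_{ij}$ are eigensections with eigenvalue $4$. By Lemma~\ref{lem_kernel}, it follows that $\Green J$ and $\Green\rho$ are defined whenever $a$ is admissible.

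\begin{lem}\label{lem_F}
For admissible $a$, we have $F(a)=\W_4(a)+\langle J,\Green J\rangle-\frac12\langle\rho,\Green\rho\rangle$.
\end{lem}

\begin{proof}
From \eqref{eq_Wtw} and $\int q_i=2$ we get
\[\W_4(a)=\int\Big(\sum_lm_l\big(\tfrac1{24}\psi_l^4-\tfrac16\eta\psi_l^3+\tfrac14\eta^2\psi_l^2\big)-\tfrac14\eta^4\Big)-\tfrac14\sum_jp_j\int(\psi_j-\eta)^2.\]
The $u_i$ live on different factors and have mean zero. The right-hand side of the claimed identity is therefore a sum of terms of degree $4$ in one $u_i$ and of terms of bidegree $(2,2)$ in a pair $u_i,u_j$.

Consider the first kind, and drop the index $i$. Integration by parts gives $\int u^2q=\frac23\kappa$, hence
\begin{equation}\label{eq_moment}
\langle u^2,\Delta(u^2)\rangle=\tfrac83\kappa .
\end{equation}
Also $\langle q,\Green u^2\rangle=R-\kappa/2$ by \eqref{eq_q}, and $\rho_i=(s^2-\frac p4)u^2-\frac p8(\Delta-2)u^2$. With $A=\sum_lm_l\alpha_{il}^2$, the three contributions are
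\begin{gather*}
\frac{\kappa}{12}(2A+ps^2-s^4),\qquad AR+\frac{ps^2}4\Big(R-\frac\kappa2\Big)+\frac{p^2}{16}B,\\
-\frac12\Big(s^2-\frac p4\Big)^2R+\frac p8\Big(s^2-\frac p4\Big)\kappa-\frac{p^2}{192}\kappa .
\end{gather*}
They add up to $N\Phi+p^2\Psi$.

Now fix $i<j$. We have $(t_{ij}-s_i)^2=2\alpha_{ij}+s_i^2$ and $\sum_lm_lt_{il}^2=p_i+2s_i^2$. So the part of $\W_4$ of bidegree $(2,2)$ is
\begin{equation}\label{eq_cross}
\sum_lm_l\alpha_{il}\alpha_{jl}-\tfrac12p_i\alpha_{ji}-\tfrac12p_j\alpha_{ij}-\tfrac12s_i^2s_j^2 .
\end{equation}
The tensors $J_i$ and $\Green J_j$ pair only through their projections to $\bigoplus_l\mathbb Rg_l$, where $\Green=-\frac12$. The projection of $J_i$ is $\frac{p_i}{2m_i}g_i-\sum_l\alpha_{il}g_l$. Likewise $\rho_i$ and $\Green\rho_j$ pair only through their means, and $\int\rho_i=s_i^2$. Thus $2\langle J_i,\Green J_j\rangle-\langle\rho_i,\Green\rho_j\rangle$ cancels \eqref{eq_cross}. What remains is
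\[\tfrac12\|J_{ij}\|^2-\tfrac14\|\rho_{ij}\|^2=\tfrac14(w_{ij}+2\zeta_{ij})^2+\tfrac12\sum_lm_lb_{ijl}^2-\tfrac14w_{ij}^2,\]
which is the corresponding term of \eqref{eq_F}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_obstruction}}

Assume that $g$ is not rigid. By Koiso's theorem, there are Einstein metrics $g+h_n+O(|h_n|^2)$ with $0\neq h_n\in\varepsilon(g)$ and $h_n\to0$, having the same volume and Einstein constant as $g$. The estimate holds in any fixed $C^r$ norm.

Let $a_n\in\K$ correspond to $h_n$ under Lemma~\ref{lem_kernel}, and let $\eta_n$ be the associated function. Pull back the $n$th metric by the time one flow of $\frac12\nabla\eta_n$, and take $f=0$. We obtain points
\[x_n=a_n+y_n,\qquad y_n=O(|a_n|^2),\qquad \W'(x_n)=0,\qquad\W(x_n)=0.\]
After passing to a subsequence, $a_n/|a_n|\to a\neq0$ and $y_n/|a_n|^2\to\xi$ in $C^{r-1}$. The terms of order two in $\W'(x_n)=0$ give
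\begin{equation}\label{eq_second}
L\xi=-(J,\rho),\qquad (J,\rho)=\W_3'(a).
\end{equation}

We claim that $a$ is admissible. On $S^2$ the condition $u^2\perp E$ is automatic, so we may assume that there are two factors. Let $i$ be active, $l\neq i$ and $v\in E_i$. The pair $(vg_l,0)$ lies in $\ker L$, so
\[0=\langle J,vg_l\rangle=-m_l\alpha_{il}\int u_i^2v.\]
By \eqref{eq_constraint}, $t_{il}\neq0$ and $s_it_{il}\leq0$. Hence $\alpha_{il}>0$, which proves the claim.

Next we normalize $\xi$. After adding a gauge direction, we may assume that its form $\omega$ satisfies $\Delta\omega=2\omega$. Then $\nabla^s\omega\in\ker(\Delta_L-2)$. Since $J$ is orthogonal to this kernel, \eqref{eq_L} and \eqref{eq_second} give $\nabla^s\omega=0$. A Killing form is orthogonal to every form $\dv\gamma+d\eta$, so $\omega=0$. Therefore the original $\xi$ satisfies
\begin{equation}\label{eq_xi}
\xi\equiv(2\Green J,-\Green\rho)
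\end{equation}
modulo gauge directions and $\ker(\Delta_L-2)\oplus\ker(\Delta-2)$. By \eqref{eq_W2}, applied in the gauge $\omega=0$,
\[-\W_2(\xi)=\langle J,\Green J\rangle-\tfrac12\langle\rho,\Green\rho\rangle .\]
Euler's identity and $La_n=0$ give
\[0=3\W(x_n)-\langle\W'(x_n),x_n\rangle=\W_2(y_n)-\W_4(a_n)+O(|a_n|^5).\]
Dividing by $|a_n|^4$ and using Lemma~\ref{lem_F}, we get $F(a)=0$.

Assume finally that all of $\K$ is admissible. Then $F$ is a quartic polynomial by Lemma~\ref{lem_F}. For every $c\in\K$, the gradient $\W_3'(c)$ is orthogonal to $\ker(\Delta_L-2)\oplus\ker(\Delta-2)$, which contains $\K$. It is also orthogonal to the gauge directions, by diffeomorphism invariance and $\W'(tc)=t^2\W_3'(c)+O(t^3)$. The same then holds for the derivative $(\dot J,\dot\rho)$ of $\W_3'$ at $a$ in a direction $c\in\K$.

Pair $\W'(x_n)=0$ with $c$ and divide by $|a_n|^3$. The term $\langle\W_3'(a_n),c\rangle$ vanishes, so in the limit
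\[\langle(\dot J,\dot\rho),\xi\rangle+\langle\W_4'(a),c\rangle=0.\]
By \eqref{eq_xi} and Lemma~\ref{lem_F}, the left-hand side is $dF(a)c$. \qed

\section{Restating the problem}\label{sec_restate}

\subsection{Two factors}

Suppose that there are two factors. An active factor has dimension $m\geq4$. Indeed, $m=2$ is excluded by \eqref{eq_constraint}. In dimension three the curvature is constant, and the eigenvalues have the form $j(j+2)/2\neq2$.

Let $k$ be the dimension of the other factor, and set
\[\mu=m-2,\qquad\theta=\frac\mu m,\qquad y=1+\frac\mu k,\qquad Y=y+1+\frac1y=3+\frac{\mu^2}{k(\mu+k)}.\]
We add an index $i$ when the factor has to be specified. By \eqref{eq_constraint}, $t_{ij}=-\mu_is_i/m_j$ for $j\neq i$. Substituting, we find
\[p_i=\mu_iy_is_i^2,\qquad N_i=\mu_iy_i^2Y_is_i^4,\qquad\zeta_{12}=\theta_1\theta_2s_1s_2,\]
as well as $w_{12}=-(m_1+m_2)\zeta_{12}$ and $b_{121}=b_{122}=-\zeta_{12}$. Hence
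\begin{equation}\label{eq_two}
F(a)=\sum_{i=1}^2\mu_iy_i^2\big(Y_i\Phi(u_i)+\mu_i\Psi(u_i)\big)s_i^4-\frac{m_1+m_2-2}2\,\theta_1^2\theta_2^2s_1^2s_2^2 .
\end{equation}

\subsection{Spectral measures}

We now work on one factor, of dimension $m$, whose first positive eigenvalue is $2$. Let $u\in E$ satisfy $\int u^2=1$ and $u^2\perp E$. Decompose $u^2=1+\sum_{\lambda>2}v_\lambda$ with $\Delta v_\lambda=\lambda v_\lambda$. Let $\nu$ be the measure on $(0,\infty)$ with mass $\lambda\|v_\lambda\|^2$ at $z=\lambda-2$. Let $\tau$ be the spectral measure of $T$ for $\Delta_L-2$, so that $B=\int z^{-1}d\tau$. Set
\[U(z)=\frac{4-z}z,\qquad V(z)=(z-2)\Big(3z+5+\frac3{z+1}\Big),\qquad C(z)=\frac{3z-2}{z+2}.\]

\begin{lem}\label{lem_spectral}
We have
\begin{gather}
\int C\,d\nu=8,\qquad\kappa=\frac38\int d\nu,\qquad R=\int\frac{8-3z}{16z}\,d\nu,\qquad\Phi=\frac1{32}\int U\,d\nu,\label{eq_nu}\\
\int d\tau=\frac14\int z\,d\nu,\qquad\int z\,d\tau=\frac18\int\left(4z-(z-2)^2\right)d\nu.\label{eq_tau}
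\end{gather}
\end{lem}

\begin{proof}
The first two identities follow from \eqref{eq_moment} and $\kappa=1+\sum\|v_\lambda\|^2$. The first one lets us write any constant as an integral against $\nu$. Applied to $R=-\frac12+\sum\|v_\lambda\|^2/(\lambda-2)$, it gives the formulas for $R$ and $\Phi$. In the same way, \eqref{eq_q} gives
\[\|T\|^2=\int q^2=\frac14\int z\,d\nu,\qquad\int|\nabla q|^2=\frac14\int(z-2)^2d\nu.\]
As $T$ has rank at most one, the curvature term $(\mathring RT,T)$ vanishes. Bochner's formula reads $|\nabla^2u|^2=q-\frac12\Delta q$. Hence
\[\int z\,d\tau=\|\nabla T\|^2=\int\Big(2q|\nabla^2u|^2+\tfrac12|\nabla q|^2\Big)=\int\Big(2q^2-\tfrac12|\nabla q|^2\Big).\qedhere\]
\end{proof}

\begin{prop}\label{prop_Psi}
If the factor is strictly stable, then $\displaystyle\Psi\geq-\frac1{2m}+\frac1{1024}\int V\,d\nu$.
\end{prop}

\begin{proof}
Under our assumptions, $\Delta_L\geq2$ on the orthogonal complement of $g$. So $\tau$ has mass $4/m$ at $-2$ and is otherwise supported in $(0,\infty)$. By \eqref{eq_q} and Bochner's formula,
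\[\langle T,\nabla^2v_\lambda\rangle=\tfrac14\lambda^2\|v_\lambda\|^2,\qquad\|\nabla^2v_\lambda\|^2=\lambda(\lambda-1)\|v_\lambda\|^2.\]
Projecting $T$ onto the eigentensors $\nabla^2v_\lambda$ shows that $\tau\geq\frac{(z+2)^2}{16(z+1)}\nu$. We now integrate the identity
\[\frac1z=1-\frac z4+\frac{(z-2)^2}{4z}\]
against $\tau$. By \eqref{eq_tau},
\[B\geq-\frac8m+\int\left(\frac{z^2+4}{32}+\frac{(z^2-4)^2}{64z(z+1)}\right)d\nu.\]
Together with \eqref{eq_nu}, this bounds $1024(\Psi+\frac1{2m})$ below by the integral of
\[\frac{2(z^3-8)}z+\frac{(z^2-4)^2}{z(z+1)}=V(z).\qedhere\]
\end{proof}

\section{A sufficient condition for positivity}\label{sec_sufficient}

We keep the notation of Section~\ref{sec_restate}.

\begin{prop}\label{prop_positive}
Assume that the factor is strictly stable, that $m\geq4$ and that $k\geq2$. Then $Y\Phi+\mu\Psi\geq\theta^2/8$ in each of the following cases:
\begin{enumerate}
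\item[(i)] $m\leq14$ or $k\leq8$;
\item[(ii)] $\nu$ is supported in $(0,8/\mu]\cup[2,\infty)$;
\item[(iii)] $9/5\leq\kappa\leq3+2/\mu$.
\end{enumerate}
\end{prop}

\subsection{Preparatory inequalities}

\begin{lem}\label{lem_ineq}
We have
\begin{align}
96U+12V&\geq96C&&\text{for }z>0,\label{eq_I1}\\
96U+2V&\geq39C&&\text{for }z\geq2,\label{eq_I2}\\
56U+V&\geq18C&&\text{for }z\geq4,\label{eq_I3}\\
0\leq-V&\leq\min(16,4U)&&\text{for }0<z\leq2.\label{eq_I4}
\end{align}
\end{lem}

\begin{proof}
The difference of the two sides of \eqref{eq_I1} is
\[12(z-2)\Big(3z+5+\frac3{z+1}-\frac{16}z-\frac{16}{z+2}\Big).\]
The last factor is increasing and vanishes at $2$. For \eqref{eq_I2}, we have
\[8z(z+1)(z+2)(96U+2V-39C)=(2z-7)^2(12z^3+116z^2+223z+126)+393z-30.\]
For \eqref{eq_I3}, write $z=4+t$. Then $U\geq-t/4$, $V\geq34+23t$ and $18C\leq30+4t$. Finally, convexity gives $3z+5+3/(z+1)\leq8+2z$ on $[0,2]$, so $-V\leq16-4z-2z^2$ there. This is at most $4U$, because
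\[z^3+2z^2-10z+8=(z-\tfrac54)^2(z+\tfrac92)+\tfrac1{32}(31-10z)>0.\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop_positive}}

Set $c=64\theta+16\theta^2=80-192/m+64/m^2$ and
\[P=32YU+\mu V-cC.\]
By \eqref{eq_nu} and Proposition~\ref{prop_Psi}, it suffices to show that $\int P\,d\nu\geq0$.

The number $c$ is a concave function of $\mu$. Its values at $\mu=0,2,3,4$ are $0$, $36$, $1104/25$ and $448/9$. For every integer $\mu\geq2$, it follows that
\[c<80,\qquad c\leq18\mu,\qquad c\leq39+\tfrac{57}{10}(\mu-2).\]
Since $k\geq2$, we also have $3\leq Y\leq\mu/2+5/2\leq7\mu/4$.

We first show that $P\geq0$ on $[2,\infty)$ in all cases. For $z\geq4$ we have $U\leq0$, so $P\geq\mu(56U+V-18C)\geq0$. For $2\leq z\leq4$, the functions $U$, $V$ and $C$ are non-negative. If $\mu\geq12$, we apply \eqref{eq_I1}. If $\mu\leq12$, a convex combination of \eqref{eq_I1} and \eqref{eq_I2} gives $96U+\mu V\geq(39+\frac{57}{10}(\mu-2))C\geq cC$.

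In case (i) we have $\mu\leq12+8(Y-3)$. This is clear if $m\leq14$. If $k\leq8$, then $8(Y-3)\geq\mu^2/(\mu+8)\geq\mu-8$. For $z<2$ we get
\[P\geq(96U+12V-cC)+8(Y-3)(4U+V).\]
The second summand is non-negative by \eqref{eq_I4}. The first is non-negative by \eqref{eq_I1} where $C\geq0$, and by \eqref{eq_I4} where $C<0$.

In the remaining cases we may assume $\mu>12$. If $z\leq8/\mu$, then $U\geq\mu/2-1$, $V\geq-16$ and $C<0$. Hence $P\geq32\mu-96>0$, which settles case (ii).

For case (iii), note that for all $z>0$,
\[U\geq\frac32\cdot\frac{4-z}{z+2}=\frac38(5-3C),\qquad V\geq48\,\frac{z-2}{z+2}=24(C-1).\]
In the first inequality, the difference is $(4-z)^2/(2z(z+2))$. The second holds because $(z+2)(3z+5+3/(z+1))$ is increasing and equals $48$ at $2$. By \eqref{eq_nu}, we get $\int U\,d\nu\geq5\kappa-9\geq0$ and $\int V\,d\nu\geq64(3-\kappa)\geq-128/\mu$. Then \eqref{eq_I1} gives
\[\int P\,d\nu\geq8(96-c)+(\mu-12)\int V\,d\nu>0.\]
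This finishes the proof. \qed

\section{Full statement}\label{sec_full}

\begin{thm}\label{thm_full}
Let $M_1$ and $M_2$ be closed strictly stable Einstein manifolds. Suppose that each factor with $m_i\geq4$ and $E_i\neq0$ has first positive eigenvalue $2$. Suppose also that, on each such factor, every $u\in E_i$ with $\int u^2=1$ and $u^2\perp E_i$ satisfies one of the conditions of Proposition~\ref{prop_positive}, with $k$ the dimension of the other factor. Then $M_1\times M_2$ is rigid.
\end{thm}

\begin{proof}
Let $a\neq0$ be admissible. If only one factor is active, then $F(a)>0$ by \eqref{eq_two} and Proposition~\ref{prop_positive}. Suppose that both are active. Set $d=m_1+m_2-2$, so that $y_1y_2=d^2/(m_1m_2)$. By Proposition~\ref{prop_positive} and the inequality of arithmetic and geometric means, the sum in \eqref{eq_two} is at least
\[\frac14\sqrt{\mu_1\mu_2}\,y_1y_2\,\theta_1\theta_2\,s_1^2s_2^2=\frac d{2\sqrt{\mu_1\mu_2}}\cdot\frac d2\,\theta_1^2\theta_2^2s_1^2s_2^2 .\]
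Since $d=\mu_1+\mu_2+2>2\sqrt{\mu_1\mu_2}$, we again have $F(a)>0$. We conclude by Theorem~\ref{thm_obstruction}.
\end{proof}

Under the assumptions of Theorem~\ref{thm_general}, condition (i) holds for both factors. So that theorem is proved.

On a K\"ahler--Einstein factor, $u$ is the Hamiltonian of a Killing field. Condition (iii) then involves only the second and fourth moments of the Duistermaat--Heckman measure of that field.

\section{Strictly stable symmetric spaces}\label{sec_symmetric}

\begin{proof}[Proof of Theorem~\ref{thm_sym}]
We check the assumptions of Theorem~\ref{thm_full} for the strictly stable spaces with $E\neq0$ listed in Section~\ref{sec_facts}. The group $G_2$ has dimension $14$, so it satisfies (i).

\emph{Projective spaces.} On $\CP^n$, the function $u^2$ has components of eigenvalues $0$, $2$ and $4+4/(n+1)$ only. If $u^2\perp E$, then (ii) holds.

\emph{Quadrics.} The quadric $Q^n$ is the orbit of a decomposable element of $\mathfrak g=\Lambda^2\mathbb R^{n+2}$. The space $S^2\mathfrak g$ is the sum of the trivial representation, $S^2_0\mathbb R^{n+2}$, $\Lambda^4\mathbb R^{n+2}$ and the representation of highest weight $(2,2)$. The summand $\Lambda^4\mathbb R^{n+2}$ restricts to zero by the Pl\"ucker relations. The other two non-trivial summands have eigenvalues $2+4/n$ and $4+4/n$. Since $\mu=2n-2$, condition (ii) holds.

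\emph{The exceptional spaces.} The Lie algebras $\mathfrak e_6$ and $\mathfrak e_7$ have only one invariant quartic up to scale, so $\kappa$ does not depend on $u$. Let $d=\dim\mathfrak g$. By homogeneity, the squares of an orthonormal basis of $E$ add up to the constant $d$. Averaging $u^4$ over the unit sphere of $E$ gives $\kappa=3d/(d+2)$, so (iii) holds.

\emph{The spaces $SO(2n)/U(n)$, $n\geq5$.} Set $N=2n$. The points are orthogonal complex structures $I$ on $\mathbb R^N$ inducing a given orientation. Up to conjugation, $u=\sum_ja_jI_{2j-1,2j}$. By invariance under the Weyl group, $\int u^4$ is a symmetric polynomial in the $a_j^2$. The first row of $I$ is uniformly distributed on $S^{N-2}$, so
\[\int I_{12}^2=\frac1{N-1},\qquad\int I_{12}^4=3\int I_{12}^2I_{13}^2=\frac3{N^2-1}.\]
Multiplying $\sum_jI_{3j}^2=1$ by $I_{12}^2$ and integrating gives $\int I_{12}^2I_{34}^2=1/((N+1)(N-3))$. With $\beta=\sum a_j^4/(\sum a_j^2)^2\in[2/N,1]$, we obtain
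\[\kappa=\frac{3(N-1)(N-1-2\beta)}{(N+1)(N-3)}\in\left[\frac{3(N-1)}{N+1},\ 3+\frac{12}{N(N+1)(N-3)}\right].\]
As $N\geq10$ and $\mu<N^2/4$, condition (iii) holds.
\end{proof}

\section{The Lagrangian Grassmannians}\label{sec_LG}

We now prove Theorem~\ref{thm_S2}. If $E(M)=0$, then $\K=0$ and $M\times S^2$ is rigid. If $M$ is strictly stable, Theorem~\ref{thm_sym} applies. By Section~\ref{sec_facts}, there remains $M=Sp(n)/U(n)$ with $n\geq2$.

Set $\ell=n+1$, so that $m=\ell(\ell-1)$ and $\mu=(\ell-2)(\ell+1)$. We view $M$ as the set of quaternionic skew-Hermitian $n\times n$ matrices $I$ with $I^2=-1$. On matrices we use the product $(A,A')=\operatorname{Re}\tr(A^*A')$. The function $u$ is proportional to $(A,I)$ for some $A\in\mathfrak g=\mathfrak{sp}(n)$. We may take $A=\operatorname{diag}(a_1\mathbf i,\dots,a_n\mathbf i)$ with $\sum a_j^2=1$. Set $\beta=\sum a_j^4$.

The irreducible summands of $S^2\mathfrak g$ have highest weights $0$, $(1,1)$, $(2,2)$ and $(4)$. Their Casimir eigenvalues are $0$, $2-2/\ell$, $4-2/\ell$ and $4+4/\ell$. None equals $2$, so every element of $\K$ is admissible. The summand $(1,1)$ does not occur in functions, but it does occur in $T$.

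\subsection{The measure $\nu$}

Let $x_j$ be the $\mathbf i$-component of $I_{jj}$. Then $x_1$ is distributed as $|\xi|^2-|\xi'|^2$ for $(\xi,\xi')$ on the unit sphere of $\mathbb C^n\oplus\mathbb C^n$. Using also the $Sp(1)$-symmetry of $I_{11}$, we get
\[\int x_1^2=\frac1{2n+1},\qquad\int x_1^4=\frac35\int x_1^2|I_{11}|^2=\frac3{(2n+1)(2n+3)}.\]
The lower right block of $I$ lies in $\mathfrak{sp}(n-1)$ and has squared norm $n-2+|I_{11}|^2$. By Schur's lemma for $Sp(n-1)$,
\[\int x_1^2x_2^2=\frac1{(n-1)(2n-1)}\int x_1^2\left(n-2+|I_{11}|^2\right)=\frac1{(2n-1)(2n+3)}.\]
It follows that
\begin{equation}\label{eq_delta}
\delta:=3-\kappa=\frac{6\big((2\ell-1)\beta-2\big)}{(2\ell-3)(2\ell+1)}.
\end{equation}
Let $\omega_+$ and $\omega_-$ be the values of $\|v_\lambda\|^2$ at $\lambda=4+4/\ell$ and $\lambda=4-2/\ell$. The first two identities of \eqref{eq_nu} give
\[\omega_+=\frac23+\frac{2\ell-3}9\,\delta,\qquad\omega_-=\frac43-\frac{2\ell+6}9\,\delta.\]

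\subsection{The unstable component}

\begin{lem}\label{lem_unstable}
The mass of $\tau$ at $-2/\ell$ is $2(\ell+1)(2\ell-1)\ell^{-3}(\beta-1/n)$.
\end{lem}

\begin{proof}
The representation $(1,1)$ is the space $\mathcal H$ of trace-free quaternionic Hermitian matrices. Let $\sigma$ be conjugation by $I$. The tangent space at $I$ is the $(-1)$-eigenspace of $\sigma$ in $\mathfrak g$, isomorphic to $S^2\mathbb C^n$. For $H\in\mathcal H$, define a symmetric tensor by $T_H(Z,Z)=c_0(H,ZZ^*)$, where $c_0$ is such that $g(Z,Z)=c_0|Z|^2$.

As a $U(n)$-module, $\mathcal H$ is $\mathfrak{su}(n)\oplus\Lambda^2\mathbb C^n$. The first summand occurs once in the symmetric square of the tangent space. The second does not occur, as the action of the centre shows. By Frobenius reciprocity, the $T_H$ exhaust the tensors of type $(1,1)$.

By Schur's lemma, the mean of $\sigma$ over $M$ acts on an irreducible representation as its trace divided by the dimension. This is $-1/(2n+1)$ on $\mathfrak g$ and $1/(2n+1)$ on $\mathcal H$.

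Let $h_j$ be the eigenvalues of $\frac12(H+\sigma H)$. The eigenvalues of $T_H$ are the $(h_j+h_{j'})/2$ for $j\leq j'$, each taken twice. Hence
\[\|T_H\|^2=\frac{n+2}2\int\left|\tfrac12(H+\sigma H)\right|^2=\frac{(n+2)(n+1)}{2(2n+1)}|H|^2.\]
The gradient of $u$ is a constant multiple of $Z=\frac12(A-\sigma A)$. We have $\int|Z|^2=(n+1)/(2n+1)$, and the trace-free part of $\int ZZ^*$ is $\frac{n+2}{2(2n+1)}(AA^*-\frac1n)$. Since $\int q=2$, we get
\[\langle T,T_H\rangle=\frac{n+2}{n+1}\left(AA^*-\tfrac1n,\ H\right).\]
The result follows from $|AA^*-\frac1n|^2=\beta-1/n$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm_S2}}

The measure $\tau$ is supported on four points. Its mass at $-2$ is $4/m$, its mass at $-2/\ell$ is given by Lemma~\ref{lem_unstable}, and the other two masses are determined by \eqref{eq_tau}. With $e=(\ell-1)(\ell+2)$, we find
\begin{align*}
2eR&=\ell(\ell-1)\omega_++\ell(\ell+2)\omega_--e,\\
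4\ell eB&=8\ell^2(\ell+1)+16(\ell+1)\omega_++(4\ell+1)\omega_--4(\ell+1)(2\ell-1)\big((\ell+3)\beta-1\big).
\end{align*}
In terms of $\delta$, and with $D=2\ell^3+3\ell^2-8\ell-5$, this gives
\[\Phi=\frac{(\ell+1)\big(3\ell-(3\ell-1)\delta\big)}{12e},\qquad\Psi=-\frac{12+\ell D\delta}{48\ell e}.\]
Write $\beta=1/r$. By \eqref{eq_delta}, $Y\Phi+\mu\Psi$ is a positive multiple of
\[\Sigma(r)=2\ell Y\big(r(2\ell^2-\ell+4)-6\ell+2\big)-(\ell-2)\big(\ell D-2r(\ell^3+2\ell^2-5\ell-3)\big).\]
This function of $r$ is increasing, since $\ell\geq3$. For $k=2$ we have $2\ell Y=\ell^3-\ell^2+2\ell+4/(\ell-1)$. Thus
\begin{align*}
\Sigma(1)&=(\ell-2)(2\ell-3)\Big(-3\ell^2+5\ell+2+\frac4{\ell-1}\Big)<0,\\
\Sigma(2)&=2\ell Y(4\ell^2-8\ell+10)-(\ell-2)(2\ell^4-\ell^3-16\ell^2+15\ell+12)\\
&>4\ell^2(\ell-1)^3-2\ell^4(\ell-2)>0.
\end{align*}
So $\Sigma$ vanishes at no positive integer.

We have $\K\cong\mathfrak g$, and $\Phi$ and $\Psi$ are affine in $\beta$. By \eqref{eq_two}, the restriction of $F$ to the diagonal Cartan subalgebra has the form $c_1(\sum a_j^2)^2+c_2\sum a_j^4$. It is not identically zero, because $\Sigma(1)\neq0$. A non-zero critical point can thus exist only if $c_2\neq0$, and then all its non-zero $a_j^2$ are equal. So $1/\beta$ is a positive integer, and $F\neq0$ at that point. This contradicts Euler's identity. By Theorem~\ref{thm_obstruction}, $M\times S^2$ is rigid. \qed

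\section{Example: products of three spheres}

\begin{proof}[Proof of Theorem~\ref{thm_three}]
Only $2$-spheres can be active, and every element of $\K$ is admissible. On $S^2$ we have $\kappa=9/5$ and $\|T\|^2=24/5$. Both $u^2$ and $T$ have components of eigenvalues $0$ and $6$ only. Hence $R=B=-3/10$, so $\Phi=0$ and $\Psi=-3/40$.

Suppose that $M_i$ and $M_j$ are $2$-spheres, and let $M_l$ be the third factor. Set $\chi=2/m_l$. By \eqref{eq_constraint}, $s_i=s_j=0$, $t_{il}=-\chi t_{ij}$ and $t_{jl}=-\chi t_{ji}$. Therefore
\[p_i=2(1+\chi)t_{ij}^2,\qquad w_{ij}=2\chi\zeta_{ij},\qquad b_{iji}=b_{ijj}=-\zeta_{ij},\qquad b_{ijl}=\chi(\chi+2)\zeta_{ij}.\]
Formula \eqref{eq_F} becomes
\[F=-\frac3{40}\sum_ip_i^2+\sum_{i<j}c_{ij}p_ip_j,\qquad c_{ij}=\frac{\chi^2+3\chi+3}{4(1+\chi)}>\frac34,\]
where the sums run over the $2$-spheres.

Let $a\neq0$ be a critical point of $F$, and choose an active $i$ with $p_i$ minimal. Rescaling the functions $u_{il}$ for this $i$ gives $\frac3{20}p_i=\sum_{j\neq i}c_{ij}p_j$. The right-hand side is zero if no other index is active, and it exceeds $\frac34p_i$ otherwise. Both are impossible, as $p_i>0$. We conclude by Theorem~\ref{thm_obstruction}.
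\end{proof}

\end{document}
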